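\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand*{\F}{\mathcal{F}}
\newcommand*{\N}{\mathbb{N}}
\newcommand*{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\dist}{dist}
\title{The error term in the multidimensional Kruskal--Katona theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bukh proved that a family of $\binom{x}{r}^d$ $d$-tuples of $r$-sets has a shadow of size at least $\binom{x}{r-1}^d$, and asked for the sharp bound. We strengthen his inequality for every non-integer $x$, and determine its error up to a constant factor for all $d,r\geq 2$ and all sizes of the family. For $d\geq 5$ we find the second term of the asymptotics. We also show that nearly cubical products of complete families are the unique minimizers of their size, that no ordering solves the problem when $d\geq 2$, and that computing the exact minimum is NP-hard when $d$ is part of the input.
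\end{abstract}

\section*{Introduction}
Let $r\geq 2$, and let $\F\subset\binom{X}{r}^d$ be a finite family of $d$-tuples of $r$-sets. Its \emph{shadow} $\partial\F$ is the family of all tuples that arise from a member of $\F$ by deleting one element in each of the $d$ coordinates. Write $KK_{r,d}(m)$ for the least size of the shadow of $m$ tuples, with no restriction on $X$, and put $KK_r=KK_{r,1}$.

By the theorem of Kruskal and Katona \cite{kruskal,katona}, $KK_r(m)$ is attained by the first $m$ sets in the colexicographic order, in which $A$ precedes $B$ if $\max(A\triangle B)\in B$. Lov\'asz \cite[Ex.~13.31(b)]{lovasz} showed that $KK_r(\binom{x}{r})\geq\binom{x}{r-1}$ for real $x\geq r$, and that only complete families $\binom{Y}{r}$ give equality (see also \cite{keevash}). Stability versions were found by Keevash \cite{keevash} and by Keevash and Long \cite{keevash_long}. In higher dimensions the best bound that we know of is due to Bukh \cite{bukh}:
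\begin{equation}\label{bukh}
KK_{r,d}(m)\geq\binom{x}{r-1}^d\qquad\text{if }m=\binom{x}{r}^d,\ x\geq r.
\end{equation}
It is tight only for integer $x$, and Bukh asked for a sharp form.

We show that the answer is governed by the \emph{boxes}
\[
B(a)=\binom{[a_1]}{r}\times\dots\times\binom{[a_d]}{r},\qquad a_1,\dots,a_d\geq r\text{ integers}.
\]
For real $x,z\geq r$ put
\begin{gather*}
\phi(z)=\log\binom{z}{r},\qquad \psi(z)=\log\binom{z}{r-1},\qquad \sigma(z)=\psi'(z)/\phi'(z),\\
D_x(z)=\psi(z)-\psi(x)-\sigma(x)\bigl(\phi(z)-\phi(x)\bigr).
\end{gather*}
The function $D_x(z)$ is positive for $z\neq x$, and is of order $(z-x)^2/x^3$ near $x$. So the first theorem improves \eqref{bukh} whenever $x$ is not an integer.

\begin{theorem}\label{thm_main}
Suppose $d\geq 1$, $r\geq 2$, and $\F\subset\binom{X}{r}^d$ has size $\binom{x}{r}^d$, where $x\geq r$ is real. Then
\[
\abs{\partial\F}\geq\binom{x}{r-1}^d\min_a\exp\left(\sum_{i=1}^d D_x(a_i)+\frac{1}{40r}\left\lvert\log\frac{\abs{B(a)}}{\abs{\F}}\right\rvert\right).
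\]
\end{theorem}

The method gives the true order of the error in \eqref{bukh} for every $m$.

\begin{theorem}\label{thm_order}
Let $d,r\geq 2$. For every positive integer $m=\binom{x}{r}^d$,
\[
KK_{r,d}(m)-\binom{x}{r-1}^d\asymp\min_a\left(x^{d(r-1)-3}\sum_{i=1}^d(a_i-x)^2+\Gamma\bigl(m-\abs{B(a)}\bigr)\right),
\]
where $\Gamma(u)=\abs{u}x^{-d}$ for $u\leq 0$ and $\Gamma(u)=u^{1-1/r}x^{-1/r}+u^{1-1/(r-1)}$ for $u>0$. The implied constants depend only on $d$ and $r$.
\end{theorem}

From dimension five on, there are enough boxes for the answer to become explicit.

\begin{theorem}\label{thm_second}
Fix $d,r\geq 2$ and $\epsilon>0$. Write $m=\binom{x}{r}^d$ and $\theta=\lceil dx\rceil-dx$. If $m\to\infty$ through values with $\epsilon\leq\theta\leq 1-\epsilon$, then
\[
KK_{r,d}(m)\geq\binom{x}{r-1}^d\left(1+\frac{(r-1)\theta+o(1)}{2x^2}\right).
\]
If $d\geq 5$, then this holds with equality, and with no restriction on $\theta$ we have
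\[
\limsup_{m\to\infty}\ x^2\left(KK_{r,d}(m)\Big/\binom{x}{r-1}^d-1\right)=\frac{r-1}{2}.
\]
\end{theorem}

We also obtain new exact values.

\begin{theorem}\label{thm_box}
For each $r\geq 2$ there is a constant $C$ with the following property. Let $d\geq 2$ and $h\geq 1$ be integers, and suppose that $\min a_i\geq(Cdh)^d$ and $\max a_i-\min a_i\leq h$. Then $KK_{r,d}(\abs{B(a)})=\abs{\partial B(a)}$. The only extremal families are the products $\binom{Y_1}{r}\times\dots\times\binom{Y_d}{r}$ in which the sizes $\abs{Y_i}$ are a permutation of the $a_i$.
\end{theorem}

For large $n$, the box with sides $(n-1,n+1,n,\dots,n)$ is smaller than the box with sides $(n,\dots,n)$, but no copy of the former fits inside the latter. Hence, for any $d,r\geq 2$, no ordering of the tuples has all of its initial segments extremal. One might still hope for a formula like the binomial cascade, which evaluates $KK_r(m)$ in polynomial time. Unless $\mathrm{P}=\mathrm{NP}$, no such formula covers all dimensions.

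\begin{theorem}\label{thm_hard}
Fix $r\geq 2$. Given $d$, and given $m$ and $t$ in binary, it is NP-hard to decide whether $KK_{r,d}(m)\leq t$.
\end{theorem}

All five theorems come from one stability statement, Claim~\ref{claim_main} below. The reduction to monotone subsets of $\N^d$, and the idea of replacing $KK_r$ by a more regular minorant, are taken from \cite{bukh}. Our minorant has a corner at each binomial coefficient, and so it retains the information that the sides of a box are integers. To handle it we minimize a penalized functional, as in Ekeland's variational principle \cite{ekeland} and the selection principle of Cicalese and Leonardi \cite{cicalese_leonardi}.

\section*{Proofs}
We take $X=\N=\{1,2,\dots\}$, and put $\alpha=1-1/r$ and $c=1/(40r)$. With $y=z-r+1$ we have
\[
\sigma(z)=1-\Bigl(\sum_{k=0}^{r-1}\frac{y}{y+k}\Bigr)^{-1},\qquad D_x(z)=\int_x^z\bigl(\sigma(s)-\sigma(x)\bigr)\phi'(s)\,ds.
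\]
Thus $\sigma$ is increasing,\footnote{Condition (3) in the arXiv version of \cite{bukh} has this monotonicity in the opposite direction. We use neither that condition nor \eqref{bukh}.} and $1/3\leq\sigma<\alpha$. Also $\sigma(z)=\alpha+O(1/z)$, $\sigma'(z)\sim(r-1)/(2rz^2)$ and $\phi'(z)\sim r/z$. It follows that, with constants depending only on $r$,
\begin{equation}\label{Dest}
D_x(z)\asymp(z-x)^2/x^3\ \text{ if }x/2\leq z\leq 2x,\qquad D_x(z)\gtrsim 1/x\ \text{ otherwise},
\end{equation}
and that $D_x(z)\sim(r-1)(z-x)^2/(4x^3)$ if $x\to\infty$ and $z/x\to 1$.

Identify a set with its position in the colexicographic order, so that families become subsets of $\N^d$. A \emph{line} is obtained by fixing all coordinates but one. A finite subset of $\N^d$ is \emph{monotone} if it meets each line in an initial segment. The first assertion of the next lemma is \cite[Lemma~2]{bukh}.

\begin{lemma}[Proof on p.~\pageref{pf_compress}]\label{lem_compress}
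Every family $\F$ can be replaced by a monotone family $\F_0$ with $\abs{\F_0}=\abs{\F}$ and $\abs{\partial\F_0}\leq\abs{\partial\F}$. This can be done so that if $\F_0=B(a)$ and $\abs{\partial\F_0}=\abs{\partial\F}$, then $\F=\prod_i\binom{Y_i}{r}$ with $\abs{Y_i}=a_i$.
\end{lemma}

Given nondecreasing functions $f_1,\dots,f_d$ on $\{0,1,\dots\}$ that vanish at $0$, define a measure on $\N^d$ by
\[
\mu_{f_1,\dots,f_d}(L)=\sum_{p\in L}\prod_{i=1}^d\bigl(f_i(p_i)-f_i(p_i-1)\bigr).
\]
We write $\mu_f$ if all the $f_i$ equal $f$. If $L$ is monotone, then a line $\ell$ in direction $i$ contributes $f_i(\abs{L\cap\ell})$ times a nonnegative weight that depends neither on $f_i$ nor on $L$. So the measure of a monotone set does not increase when the $f_i$ are replaced by smaller functions.

For an $(r-1)$-set $T$ let $T^+$ be the first $r$-set containing it. The map $T\mapsto T^+$ is nondecreasing, and the $p$th $r$-set has $KK_r(p)-KK_r(p-1)$ preimages. If $\F$ is monotone, then $(T_1,\dots,T_d)\in\partial\F$ exactly when $(T_1^+,\dots,T_d^+)\in\F$. Hence $\partial\F$ is monotone, and
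\begin{equation}\label{shadow}
\abs{\partial\F}=\mu_{KK_r}(\F).
\end{equation}

The one-dimensional input is that $KK_r$ has a definite corner at each binomial coefficient.

\begin{lemma}[Proof on p.~\pageref{pf_onedim}]\label{lem_onedim}
For every real $\sigma$ and every $p\in\N$ there is an integer $a\geq r$ such that
\[
\log KK_r(p)\geq\psi(a)+\sigma\bigl(\log p-\phi(a)\bigr)+c\,\abs{\log p-\phi(a)}.
\]
\end{lemma}

We measure the distance between nonempty finite sets by
\[
\rho(A,B)=\log\frac{\abs{A\cup B}}{\abs{A}}+\log\frac{\abs{A\cup B}}{\abs{B}}.
\]
This is a metric, because $\abs{A\cup C}\abs{B}\leq\abs{A\cup B}\abs{B\cup C}$. Note that $\rho(A,B)\geq\bigl\lvert\log(\abs{A}/\abs{B})\bigr\rvert$, with equality for nested sets. The next lemma carries us from one dimension to all dimensions with no loss in the constant.

\begin{lemma}[Proof on p.~\pageref{pf_product}]\label{lem_product}
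Let $0<\sigma<1$ and $0<\delta\leq\sigma(1-\sigma)/7$. Suppose that $f(0)=0$, that $f$ is positive on $\N$, and that
\[
(q/p)^{\sigma-\delta}\leq f(q)/f(p)\leq(q/p)^{\sigma+\delta}\qquad\text{for }1\leq p\leq q.
\]
Then for every nonempty monotone $L_0\subset\N^d$ there is a set $P=[p_1]\times\dots\times[p_d]$ with
\[
\frac{\mu_f(L_0)}{\abs{L_0}^\sigma}\geq\frac{\mu_f(P)}{\abs{P}^\sigma}\,e^{\delta\rho(L_0,P)}.
\]
\end{lemma}

Applying this to a power function, we see that for $0<\kappa<1$ and nonempty monotone $L$,
\begin{equation}\label{power}
\text{if }f_i(p)\geq\lambda_ip^\kappa\geq 0\text{ for all }i\text{ and }p\geq 1,\text{ then }\mu_{f_1,\dots,f_d}(L)\geq\lambda_1\dotsm\lambda_d\abs{L}^\kappa.
\end{equation}
This holds for $\kappa=0$ too, since $(1,\dots,1)\in L$.

For real $x\geq r$ and a nonempty family $\F$ put
\[
\Phi_x(\F)=\log\abs{\partial\F}-d\psi(x)-\sigma(x)\bigl(\log\abs{\F}-d\phi(x)\bigr).
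\]
In particular, $\Phi_x(B(a))=\sum_iD_x(a_i)$.

\begin{claim}\label{claim_main}
For every real $x\geq r$ and every nonempty monotone family $\F$ there is a box $B$ such that
\[
\Phi_x(\F)\geq\Phi_x(B)+c\rho(\F,B).
\]
\end{claim}
\begin{proof}
Let $\sigma=\sigma(x)$, so that $\sigma(1-\sigma)/7\geq 1/(21r)>c$. Put $f(0)=0$ and
\[
\log f(p)=\min_{a\geq r}\Bigl(\psi(a)+\sigma\bigl(\log p-\phi(a)\bigr)+c\,\abs{\log p-\phi(a)}\Bigr),
\]
where $a$ ranges over integers. The minimum exists since $\sigma<\alpha$. The function $f$ satisfies the hypothesis of Lemma~\ref{lem_product} with $\delta=c$, and $f\leq KK_r$ by Lemma~\ref{lem_onedim}. By \eqref{shadow} and Lemma~\ref{lem_product} there is $P=\prod_i[p_i]$ with
\[
\log\abs{\partial\F}-\sigma\log\abs{\F}\geq\sum_i\bigl(\log f(p_i)-\sigma\log p_i\bigr)+c\rho(\F,P).
\]
Let $a_i$ attain the minimum that defines $f(p_i)$. The $i$th summand then equals $\psi(a_i)-\sigma\phi(a_i)+c\abs{\log p_i-\phi(a_i)}$. Changing one side at a time shows that $\rho(P,B(a))\leq\sum_i\abs{\log p_i-\phi(a_i)}$. The triangle inequality gives the claim with $B=B(a)$.
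\end{proof}

Theorem~\ref{thm_main} follows at once from Lemma~\ref{lem_compress} and Claim~\ref{claim_main}.

In the next two proofs the implied constants may depend on $d$ and $r$. We write $m=\binom{x}{r}^d$, $\Lambda=\binom{x}{r-1}^d$ and $KK_{r,d}(m)=\Lambda e^E$. Theorem~\ref{thm_main} and the cube with side $\lceil x\rceil$ show that $0\leq E=O(1/x)$. For a box $B=B(a)$ we put $V=\sum_i(a_i-x)^2$, and note that
\begin{equation}\label{boxshadow}
\log(\abs{\partial B}/\Lambda)=\sum_iD_x(a_i)+\sigma(x)\log(\abs{B}/m).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm_order}]
Let $M$ be the minimum in the statement, and let $\kappa=1-1/(r-1)$. We must show that $\Lambda E\asymp M$. The cube with side $\lceil x\rceil$ gives $M=O(\Lambda/x)$. Let $\eta>0$ be small in terms of $d$ and $r$.

\emph{Upper bound.} We may assume that $M<\eta\Lambda/x$. Let $B=B(a)$ attain $M$, and put $u=m-\abs{B}$. Then all $a_i$ lie in $[x/2,2x]$, and $\abs{u}$ is at most a small multiple of $m/x$. If $u\leq 0$, take any $m$ members of $B$. By \eqref{Dest} and \eqref{boxshadow}, their shadow has size at most $\Lambda+O(M)$.

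If $u>0$, then $\abs{\partial B}\leq\Lambda+O(M)$, and we add at least $u$ tuples to $B$. When $u\leq\binom{a_1}{r-1}$, add the tuples $(G\cup\{a_1+1\},[r],\dots,[r])$, where $G$ runs over the first $u$ sets of size $r-1$. The shadow grows by $r^{d-1}KK_{r-1}(u)=O(u^\kappa)$. Otherwise, let $z$ be the least integer with $\binom{a_1}{r-1}\binom{z}{r}^{d-1}\geq u$. Since $\eta$ is small, $z\leq\min a_i$. Add all tuples $(G\cup\{a_1+1\},S_2,\dots,S_d)$ with $G\in\binom{[a_1]}{r-1}$ and $S_i\in\binom{[z]}{r}$. The shadow grows by
\[
\binom{a_1}{r-2}\binom{z}{r-1}^{d-1}=O\bigl(x^{r-2}(u/x^{r-1})^\alpha\bigr)=O(u^\alpha x^{-1/r}).
\]

\emph{Lower bound.} We may assume that $E<\eta/x$. Let $\F$ be a monotone extremal family, so that $\Phi_x(\F)=E$, and let $B=B(a)$ be given by Claim~\ref{claim_main}. By \eqref{Dest}, all $a_i$ lie in $[x/2,2x]$ and $V/x^3=O(E)$. Also $\abs{\F\triangle B}=O(Em)$. It remains to show that $\Gamma(u)=O(\Lambda E)$ for $u=m-\abs{B}$. This is now clear if $u\leq 0$, so suppose that $u>0$.

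All members of $\partial B$ lie in the shadows of equally many members of $B$. Double counting and \eqref{boxshadow} therefore give
\[
\abs{\partial(\F\cap B)}\geq\abs{\partial B}\,\abs{\F\cap B}/\abs{B}\geq\Lambda(1-O(E)).
\]
By \eqref{shadow}, $\mu_{KK_r}(\F\setminus B)=O(\Lambda E)$. Without loss of generality, at least $u/d$ points of $\F$ have first coordinate greater than $N=\binom{a_1}{r}$. Translating them by $-N$ in that coordinate gives a monotone set $L$ with
\[
\mu_{g,KK_r,\dots,KK_r}(L)=O(\Lambda E),\qquad\text{where }g(q)=KK_r(N+q)-KK_r(N).
\]
If $q\leq\binom{a_1}{r-1}$, then $g(q)=KK_{r-1}(q)\gtrsim q^\kappa\gtrsim q^\alpha x^{-1/r}$. For larger $q$ we use Lov\'asz's theorem and $\sigma\geq 1/3$, which give $KK_r(N+q)\geq(1+q/N)^{1/3}KK_r(N)$. Hence
\[
g(q)\geq\frac{q}{3(N+q)}KK_r(N+q)\gtrsim q(N+q)^{-1/r}\gtrsim q^\alpha x^{-1/r}\gtrsim q^\kappa.
\]
Also $KK_r(q)\gtrsim q^\alpha\geq q^\kappa$. Applying \eqref{power} with exponents $\alpha$ and $\kappa$ yields $\Gamma(u)=O(\Lambda E)$.
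\end{proof}

For the upper bound in Theorem~\ref{thm_second} we need the following result of Duke \cite{duke} and of Golubeva and Fomenko \cite{golubeva_fomenko}. As $N\to\infty$ through integers congruent to $2$ modulo $4$, the points $(u,v,w)/\sqrt N$ with $u,v,w\in\mathbb{Z}$ and $u^2+v^2+w^2=N$ become equidistributed on the unit sphere.

\begin{proof}[Proof of Theorem~\ref{thm_second}]
Let $B=B(a)$ be a box with $V=O(x)$, and put $\tau=\sum_ia_i-dx$. By Taylor's formula,
\begin{equation}\label{taylor}
\log\frac{\abs{B}}{m}=\frac{r}{x^2}\Bigl(\tau x-\frac V2+O(\sqrt x)\Bigr),\qquad\sum_iD_x(a_i)=\frac{(r-1)V}{4x^3}+o(x^{-2}).
\end{equation}
For the lower bound we may assume that $E=O(x^{-2})$. The box that attains the minimum in Theorem~\ref{thm_main} then has $V=O(x)$ and $\log(\abs{B}/m)=O(x^{-2})$. So $V=2\tau x+O(\sqrt x)$. Since $V\geq 0$, $\tau\in\theta+\mathbb{Z}$ and $\theta\leq 1-\epsilon$, we get $\tau\geq\theta$ for large $x$. Thus $E\geq((r-1)\theta-o(1))/(2x^2)$.

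Now let $d\geq 5$, and let $\tau\in[\epsilon,2]$ be such that $dx+\tau$ is an integer. We shall find a box with $\sum_ia_i=dx+\tau$, $V=O(x)$ and $0\leq\log(\abs{B}/m)=o(x^{-2})$. By \eqref{boxshadow} and \eqref{taylor}, this gives
\[
E\leq\frac{(r-1)\tau+o(1)}{2x^2}.
\]
Both remaining assertions follow: take $\tau=\theta$ if $\theta\geq\epsilon$, and $\tau=\theta+1$ otherwise. For the upper limit, let $\epsilon\to 0$ and use the lower bound with $\theta$ near $1$.

Write $dx+\tau=dn+e$ with integers $n$ and $0\leq e<d$. Let $h$ be the integer nearest to $\sqrt{(\tau x-3x^{2/3})/10}$, and put $b=n-h$. We use the sides
\[
a=(n+4h+e,\ b+z_1,\ b+z_2,\ b+z_3,\ b+z_4,\ n,\dots,n),\qquad z_1+\dots+z_4=0.
\]
Let $g$ be the value of $\log(\abs{B}/m)$ at $z=0$, and let $\lambda=-\phi''(b)\sim r/x^2$. At $z=0$ we have $V=20h^2+O(\sqrt x)$, so $g/\lambda\sim 3x^{2/3}$ by \eqref{taylor}. Write $g/\lambda=2k+1+\xi$, where $k$ is an integer and $\abs{\xi}\leq 1$. For an integer solution of $u^2+v^2+w^2=4k+2$ put
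\[
z=\tfrac12(u+v+w,\ u-v-w,\ -u+v-w,\ -u-v+w).
\]
This vector is integral, and $\sum z_i=0$, $\sum z_i^2=4k+2$, $\sum z_i^3=3uvw$. Expanding $\phi$ about $b$, with $\phi'''(b)\sim 2r/x^3$ and $z_i=O(x^{1/3})$, we obtain
\[
\log(\abs{B}/m)=\lambda\bigl(\xi+uvw/x+o(1)\bigr).
\]
On the real sphere of squared radius $4k+2\sim 6x^{2/3}$, the function $uvw/x$ ranges over $[-R,R]$, where $R\to 2\sqrt2$. By equidistribution, its values at integer points are $o(1)$-dense in $[-2,2]$. So $(u,v,w)$ can be chosen to make $\log(\abs{B}/m)$ nonnegative and $o(\lambda)$.
\end{proof}

The last two theorems rest on the fact that a nearly cubical box has no competitors of nearly the same size.

\begin{lemma}[Proof on p.~\pageref{pf_isolate}]\label{lem_isolate}
There is a positive integer $C=C(r)$ with the following property. Let $d\geq 2$, $h\geq 1$ and $n\geq(Cdh)^d$ be integers, and let $B$ be a box with sides $n+r-1+h_i$, where $0\leq h_i\leq h$. Suppose that $\F$ is monotone, $\abs{\partial\F}\leq\abs{\partial B}$, and $\abs{\F}=e^{-\epsilon}\abs{B}$ with $0\leq\epsilon\leq n^{-3}$. Then there is a box $B'$, with sides $n+r-1+h_i'$, such that $\rho(\F,B')\leq C\epsilon$ and the polynomial
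\[
Q(z)=\prod_i(z+h_i')-\prod_i(z+h_i)
\]
either is zero or satisfies $n^{\deg Q-d}\leq C\epsilon$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm_box}]
Suppose that $\abs{\F}=\abs{B(a)}$ and $\abs{\partial\F}\leq\abs{\partial B(a)}$, and let $\F_0$ be as in Lemma~\ref{lem_compress}. Lemma~\ref{lem_isolate} with $\epsilon=0$ shows that $\F_0$ is a box whose sides are a permutation of the $a_i$. Hence $\abs{\partial\F}=\abs{\partial\F_0}=\abs{\partial B(a)}$, and the second part of Lemma~\ref{lem_compress} applies.
\end{proof}

For Theorem~\ref{thm_hard} we look more closely at the corner of a box $B=B(a)$. Put $y_i=a_i-r+1$ and $Y=y_1\dotsm y_d$. Each member of $\partial B$ lies in the shadows of exactly $Y$ members of $B$, and $Y\abs{\partial B}=r^d\abs{B}$. For a tuple $T$ of $(r-1)$-sets let $w(T)=\prod_i(\min T_i-1)$, and extend $w$ additively to families. Consider the map that deletes the least element in each coordinate of a tuple. It sends a tuple to the largest member of its shadow, and $T$ has $w(T)$ preimages. Hence $\abs{\F}\leq w(\partial\F)$ for every $\F$, and $\abs{B}=w(\partial B)$.

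Let $\mathcal{S}$ be the set of nonnegative integer combinations of $y_1,\dots,y_d$.

\begin{lemma}[Proof on p.~\pageref{pf_corner}]\label{lem_corner}
There is an absolute positive integer constant $C_0$ with the following property. Let $J\geq 1$ be an integer, and let $\min y_i\geq n\geq 10dJ$. If $U\subset\partial B$, $\abs{U}\leq Jn$, and $\partial B\setminus U$ is monotone, then
\[
\frac{w(U)}{Y}-\frac{\abs{U}}{2}\geq\frac15\dist(\abs{U},\mathcal{S})-C_0d^4J^3.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm_hard}]
Given positive integers $b_1,\dots,b_l\leq s$, it is NP-complete to decide whether $s$ is a nonnegative integer combination of the $b_i$; see \cite{lueker}. Put $d=l+4$ and $b_{l+1}=\dots=b_d=0$. The question becomes whether the system
\begin{equation}\label{subsetsum}
\sum_{i=1}^dk_i=s,\qquad\sum_{i=1}^dk_ib_i=s
\end{equation}
has a solution in nonnegative integers. With $C$ and $C_0$ as in Lemmas~\ref{lem_isolate} and~\ref{lem_corner}, set
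\begin{gather*}
J=4Cr^ds,\qquad W=C_0d^4J^3,\qquad H=24W,\qquad n=(CdHs)^d,\\
y_i=n+Hb_i,\qquad u=s(n+H).
\end{gather*}
Let $B$ be the box with sides $a_i=y_i+r-1$, and put
\[
m=\abs{B}-Y(u/2+W),\qquad t=\abs{\partial B}-u+W.
\]
These integers can be computed in polynomial time. We show that $KK_{r,d}(m)\leq t$ if and only if \eqref{subsetsum} is solvable.

Suppose that $k$ solves \eqref{subsetsum}, so that $\sum k_iy_i=u$. Number the members of each $\binom{[a_i]}{r-1}$ backwards, as $q_i=0,1,\dots$. For $q_i\leq y_i$, the corresponding factor of $w$ is $y_i-q_i$. With indices modulo $d$, let
\[
U=\bigcup_i\{q:\ q_i\leq y_i,\ q_{i+1}<k_i,\text{ and all other }q_j\text{ are }0\}.
\]
This is a union of $s$ segments, any two of which share at most one point. Hence $\abs{U}\geq u-s^2\geq u-W$ and $w(U)\leq Y(u+s)/2\leq Y(u/2+W)$. Since $\partial B\setminus U$ is monotone, exactly $\abs{B}-w(U)\geq m$ members of $B$ have shadows disjoint from $U$. So $KK_{r,d}(m)\leq t$.

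Conversely, let $\F$ be monotone with $\abs{\F}=m$ and $\abs{\partial\F}\leq t$. From $W\leq u/2$, $u\leq 2sn$ and $\abs{\partial B}\geq n^d$ we get $m\geq\abs{B}/2$ and
\[
\epsilon=\log(\abs{B}/m)\leq Yu/m\leq 4r^dsn^{1-d}<n^{2-d}/C\leq n^{-3}.
\]
Lemma~\ref{lem_isolate}, with $h=Hs$, gives a box $B'$ for which $Q$ is at most linear. As $z^4$ divides $\prod(z+Hb_i)$, the second derivative of $\prod(z+h_i')$ has a multiple root at $0$. If a polynomial has only real roots, then by Rolle's theorem each multiple root of its derivative is a root of the polynomial itself. Using this twice shows that $z^4$ divides $\prod(z+h'_i)$, and so $Q=0$. After permuting the coordinates of $\F$ we may assume that $B'=B$. Then $\abs{B\setminus\F}\leq 2C\epsilon m\leq 2CYu$.

Let $U=\partial B\setminus\partial\F$, $Z=\partial\F\setminus\partial B$ and $v=\abs{U}-u$. Double counting gives $\abs{U}\leq r^d\abs{B\setminus\F}/Y\leq Jn$. From $\abs{\partial\F}\leq t$ we get $\abs{Z}\leq v+W\leq Jn$, and in particular $v\geq-W$.

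The members of $Z$ have small weight. Indeed, let $T\in Z$, where, say, $T_1\not\subset[a_1]$. Let $T_1$ be in position $\binom{a_1}{r-1}+p_1$, and let $T_i$ be in position $p_i$ for $i\geq 2$. Since $\partial\F$ is monotone, $p_1\dotsm p_d\leq\abs{Z}$. Also $\min T_1\leq a_1+p_1$ and $\min T_i\leq p_i$ for $i\geq 2$. Hence $w(T)\leq(a_1+1)\abs{Z}\leq 2Jn^2\leq Y/4$.

Now $m\leq w(\partial\F)=\abs{B}-w(U)+w(Z)$, and so $w(U)/Y\leq u/2+W+(v+W)/4$. By Lemma~\ref{lem_corner},
\[
\tfrac15\dist(\abs{U},\mathcal{S})\leq(9W-v)/4.
\]
Thus $\abs{v}\leq 9W$ and $\dist(u,\mathcal{S})\leq 22W<H$. Since $u$ and all the $y_i$ are multiples of $H$, we have $u=\sum k_iy_i$ for some nonnegative integers $k_i$, whose sum is at most $2s$. In the resulting identity
\[
n\Bigl(\sum k_i-s\Bigr)=H\Bigl(s-\sum k_ib_i\Bigr)
\]
the right side has absolute value at most $2Hs^2<n$. So both sides vanish, which is \eqref{subsetsum}.
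\end{proof}

\section*{Deferred lemmas}
\begin{proof}[Proof of Lemma~\ref{lem_compress}]\phantomsection\label{pf_compress}
For a $(d-1)$-tuple $S$ let $\F_S=\{A:(S,A)\in\F\}$. Form $\F'$ by replacing each $\F_S$ with the initial segment of the same size. For a $(d-1)$-tuple $T$ of $(r-1)$-sets,
\begin{equation}\label{compress}
\abs{(\partial\F)_T}=\Bigl\lvert\bigcup_{S:\,T\in\partial S}\partial(\F_S)\Bigr\rvert\geq\max_{S:\,T\in\partial S}KK_r(\abs{\F_S})=\abs{(\partial\F')_T}.
\end{equation}
So $\abs{\partial\F'}\leq\abs{\partial\F}$. The same operation can be performed in any direction. Whenever it changes the family, it decreases the sum of all coordinates of all points. Hence after finitely many steps we reach a monotone family $\F_0$.

For the second assertion it suffices to undo one step. Suppose that $\F'=\prod_i\binom{Y_i}{r}$ and that equality holds in \eqref{compress} for all $T$. By the equality case of Lov\'asz's theorem, each nonempty $\F_S$ is the complete family on some $\abs{Y_d}$ points. These points are the same for any two $S\in\prod_{i<d}\binom{Y_i}{r}$ whose shadows intersect. Any two such $S$ are joined by a chain of such pairs, and so $\F$ is a product of the required form.
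\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem_onedim}]\phantomsection\label{pf_onedim}
We may assume that $p=\binom{a}{r}+\theta\binom{a}{r-1}$, where $a\geq r$ is an integer and $0<\theta<1$. Put
\[
y=a-r+1,\qquad u=\log p-\phi(a)=\log(1+\theta r/y),\qquad\ell=\phi(a+1)-\phi(a)=\log(1+r/y).
\]
It suffices to prove that
\begin{equation}\label{chord}
\log KK_r(p)-\psi(a)\geq\frac u\ell\bigl(\psi(a+1)-\psi(a)\bigr)+\frac{u(\ell-u)}{20r\ell},
\end{equation}
for this is the average of the desired inequalities for $a$ and $a+1$, with weights $1-u/\ell$ and $u/\ell$.

Let $G$ be the initial segment of density $\theta$ in $\binom{[a]}{r-1}$, and let $\theta'$ be the density of $\partial G$ in $\binom{[a]}{r-2}$. Then
\[
K:=KK_r(p)\Big/\binom{a}{r-1}=1+\frac{r-1}{y+1}\,\theta'.
\]
A nonempty family of density $\vartheta$ in $\binom{[a]}{k}$ has a shadow of density at least $\vartheta^{1-1/k}$. This well-known fact follows from Lov\'asz's theorem and the bound $\sigma<\alpha$ for uniformity $k$, and it is trivial for $k=1$. We apply it to $G$, and also to the complements of the $(r-2)$-sets outside $\partial G$, which have size $y+1$. This gives
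\[
\theta'\geq\theta^{1-1/(r-1)}\geq\theta+\frac{\theta(1-\theta)}{r-1},\qquad 1-\theta'\leq(1-\theta)^{1+1/y}\leq\frac{(1-\theta)y}{y+\theta}.
\]
By the second inequality, $K\geq R$, where $R=(y+\theta r)/(y+\theta)$. As a function of $u\in[0,\ell]$,
\[
\log R=u-\log(\alpha+e^u/r).
\]
This function equals $0$ at $u=0$ and $\psi(a+1)-\psi(a)$ at $u=\ell$. Its second derivative is $-\omega(1-\omega)$, where $\omega=(y+\theta r)/(r(y+\theta))\in[1/r,3/4]$, and so is at most $-1/(4r)$. Therefore
\begin{equation}\label{Rchord}
\log R\geq\frac u\ell\bigl(\psi(a+1)-\psi(a)\bigr)+\frac{u(\ell-u)}{8r}.
\end{equation}
If $y\leq 2r$, then $\ell>2/5$, and \eqref{chord} follows.

If $y>2r$, we use the first bound on $\theta'$. It gives
\[
K-R\geq\frac{\theta(1-\theta)}{y+1}\Bigl(1-\frac{r-1}{y+\theta}\Bigr)\geq\frac{\theta(1-\theta)}{4y}.
\]
As $R\leq 3/2$, we get $\log(K/R)\geq\theta(1-\theta)/(12y)$. On the other hand, $u\leq\theta r/y$, $\ell-u\leq(1-\theta)r/y$ and $\ell\geq 2r/(3y)$. Hence $\log(K/R)\geq u(\ell-u)/(18r\ell)$. Together with \eqref{Rchord} this proves \eqref{chord}.
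\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem_product}]\phantomsection\label{pf_product}
Put $\beta=\sigma+\delta$, $\gamma=\sigma-\delta$ and $s=\sigma(1-\sigma)$. Fix $n$ with $L_0\subset[n]^d$. Among the nonempty monotone subsets of $[n]^d$, choose $L$ to minimize
\[
\log\mu_f(L)-\sigma\log\abs{L}+\delta\rho(L,L_0).
\]
Since $L_0$ is a candidate, it is enough to show that $L$ is a product of intervals.

Write $\bar\mu(A)=\mu_f(A)/\mu_f(L)$ and $\nu(A)=\abs{A}/\abs{L}$. By minimality and the triangle inequality, every monotone $L'\subset[n]^d$ satisfies
\begin{equation}\label{quasi}
\bar\mu(L')\geq\nu(L')^\beta\ \text{ if }L'\subset L,\qquad\bar\mu(L')\geq\nu(L')^\gamma\ \text{ if }L'\supset L.
\end{equation}
Fix a direction. The lines in this direction partition $L$ into segments. If, for each direction, all these segments have the same length, then $L$ is a product. So suppose that the shortest length is $p$ and the longest is $q>p$. Let $A$ be the union of the shortest segments, and $A'$ the union of the longest. These sets are disjoint, so one of them contains at most half of $L$.

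\emph{Case 1: $z=\nu(A)\leq 1/2$.} The set $L\setminus A$ is monotone. By \eqref{quasi} and convexity,
\[
\bar\mu(A)\leq 1-(1-z)^\beta\leq z(2-2^{1-\beta})\leq z\bigl(1-(1-\beta)\log 2\bigr).
\]
Lengthening each shortest segment by one point also gives a monotone subset of $[n]^d$. This increases $\nu$ by $z/p\leq 1/2$, and increases $\bar\mu$ by $\bar\mu(A)(f(p+1)/f(p)-1)\leq\beta\bar\mu(A)/p$. By \eqref{quasi},
\[
\frac{\beta\bar\mu(A)}{p}\geq\Bigl(1+\frac zp\Bigr)^\gamma-1\geq\frac{\gamma z}{p}\Bigl(1-\frac{1-\gamma}{4}\Bigr).
\]
Comparing the two displays yields
\[
2\delta\geq\beta(1-\beta)\log 2-\gamma(1-\gamma)/4\geq 0.69(s-\delta)-0.25(s+\delta),
\]
which contradicts $\delta\leq s/7$.

\emph{Case 2: $z=\nu(A')\leq 1/2$.} The set $A'$ is monotone, and so $\bar\mu(A')\geq z^\beta\geq 2^{1-\beta}z$. Shortening each longest segment by one point leaves a monotone set. This decreases $\nu$ by $z/q\leq 1/4$, and decreases $\bar\mu$ by $\bar\mu(A')(1-f(q-1)/f(q))\geq\gamma\bar\mu(A')/q$. By \eqref{quasi},
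\[
\gamma 2^{1-\beta}\frac zq\leq 1-\Bigl(1-\frac zq\Bigr)^\beta\leq\beta\Bigl(\frac43\Bigr)^{1-\beta}\frac zq.
\]
Thus $\beta\geq\gamma(3/2)^{1-\beta}\geq\gamma+0.4\gamma(1-\beta)$. This gives $2\delta\geq 0.4(s-\delta)$, which again contradicts $\delta\leq s/7$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem_isolate}]\phantomsection\label{pf_isolate}
Here the implied constants depend only on $r$, and $C$ is chosen large compared to them. Apply Claim~\ref{claim_main} with $x=n+r-1$. It gives a box $B'$ with
\begin{equation}\label{compete}
\Phi_x(B')+c\rho(\F,B')\leq\Phi_x(\F)\leq\Phi_x(B)+\epsilon.
\end{equation}
By \eqref{Dest} the right side is $O(dh^2/n^3)$, and hence $h_i'=O(dh)$ for all $i$. If $Q=0$, then $\Phi_x(B')=\Phi_x(B)$ and we are done.

Otherwise let $\lambda$ be the leading coefficient of $Q$, a nonzero integer, and put $\tau=\lambda n^{\deg Q-d}$. There is $C_1=C_1(r)$ such that the absolute values of the coefficients of $Q$ sum to at most $A=(C_1dh)^d$. The ratio $A/n$ is at most $C_1/C$, which is small, and $\abs{\tau}\leq A/n$. So for $0\leq k<r$,
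\[
R_k:=\log\prod_i\frac{n+k+h_i'}{n+k+h_i}=\log\Bigl(1+\frac{Q(n+k)}{\prod_i(n+k+h_i)}\Bigr)=\tau\bigl(1+O(A/n)\bigr).
\]
We have $\log(\abs{B'}/\abs{B})=\sum_{k=0}^{r-1}R_k$ and $\log(\abs{\partial B'}/\abs{\partial B})=\sum_{k=1}^{r-1}R_k$. The first identity gives $\rho(\F,B')\geq\abs{\tau}-\epsilon$. Since $\sigma(x)=\alpha+O(1/n)$, the two together give $\Phi_x(B')-\Phi_x(B)=O(\abs{\tau}A/n)$. Now \eqref{compete} implies that
\[
c(\abs{\tau}-\epsilon)\leq c\rho(\F,B')\leq\epsilon+O(\abs{\tau}A/n).
\]
Hence both $\abs{\tau}$ and $\rho(\F,B')$ are $O(\epsilon)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem_corner}]\phantomsection\label{pf_corner}
Here the implied constants are absolute. Number the members $T$ of $\binom{[a_i]}{r-1}$ backwards, as $q=0,1,\dots$, and put $\omega_i(q)=(\min T-1)/y_i$. In these coordinates $U$ is closed downwards, and $w(q_1,\dots,q_d)/Y=\prod_i\omega_i(q_i)$.

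The sequence $y_i\omega_i(q)$ begins with the blocks $(y_i-k,y_i-k-1,\dots,0)$ for $k=0,1,\dots,y_i$; if $r=2$, it consists of the first block alone. Only blocks with $k<2J$ meet the range $q<Jn$. Such a block has length $\lambda=y_i+1-k\geq 4y_i/5$, and the sum of $\omega_i-1/2$ over its first $g$ terms is
\[
\frac{g(\lambda-g-k)}{2y_i}\geq\frac15\min(g,\lambda-g)-k.
\]
The ends of these blocks are within $O(J^2)$ of multiples of $y_i$. So for every length $\ell\leq Jn$,
\begin{equation}\label{line}
\sum_{q<\ell}\Bigl(\omega_i(q)-\frac12\Bigr)\geq\frac15\dist\bigl(\ell,\{0,y_i,2y_i,\dots\}\bigr)-O(J^2).
\end{equation}

Call a line \emph{long} if it contains at least $n/(10d)$ points of $U$. There are at most $10dJ$ long lines in each direction. As $U$ is closed downwards, the fixed coordinates of a long line are less than $10dJ$. They contribute a factor $1-O(d^2J/n)$ to the weight. By \eqref{line}, if a long line contains $\ell$ points of $U$, then the sum of $w/Y-1/2$ over these points is at least $\frac15\dist(\ell,\mathcal{S})-O(d^2J^2)$.

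A point of $U$ that lies on no long line has all coordinates less than $n/(10d)$. Its weight $w/Y$ is therefore at least $9/10$, and it contributes more than $1/5$ to the sum. Finally, there are at most $10d^2J$ long lines, and any two share at most one point. So adding up over the long lines and the remaining points overcounts by $O(d^4J^2)$ points. Since $\mathcal{S}$ is closed under addition, the lemma follows.
\end{proof}

\section*{Concluding remarks}
We have not found $KK_{r,d}(m)$ exactly for every $m$. Theorem~\ref{thm_hard} is an obstacle to doing so in all dimensions at once, but it leaves open whether $KK_{r,d}$ can be computed in polynomial time when $d$ and $r$ are both fixed.

The equality in Theorem~\ref{thm_second} fails for $d=2$ and $d=3$. Indeed, by the proof of the lower bound, equality requires a box with $V=O(x)$ and $\log(\abs{B}/m)=o(x^{-2})$. For $x\in[n,n+1]$ only $O(n^{(d-1)/2})$ boxes can play this role, whereas $\log m$ runs through an interval whose length is of order $1/n$. We do not know what happens for $d=4$.

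Claim~\ref{claim_main} is proved only for monotone families, which is enough for all of the theorems above. It would be interesting to know whether an arbitrary family obeys the same inequality, with a constant independent of $d$, when $B$ is allowed to be any product of complete families.

\end{document}
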